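\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\UM}{\mathbb{U}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\dvol}{d\mathrm{vol}}

\begin{document}

\title[Asymptotic invariants and the Ricci tensor, sphere by sphere]{Asymptotic invariants and the Ricci tensor:\\ a proof on a single sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mass and the center of mass of an asymptotically flat manifold, and the mass of an asymptotically hyperbolic manifold, are known to be limits of fluxes of the Einstein tensor against conformal Killing fields. We deduce the three formulas from one identity, obtained by taking the Lie derivative of the mass integrand. The argument takes place on one sphere at a time, and its error term contains no second derivative of the metric.
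\end{abstract}

\maketitle

\section*{Introduction}

The mass of an asymptotically flat manifold can be computed on large spheres in two ways. The classical formula uses first derivatives of the metric in a chart. The other one, which goes back to A.~Ashtekar and R.~O.~Hansen \cite{ah} and to P.~T.~Chru\'sciel \cite{ch-remark}, uses the Einstein tensor and the dilation field. The center of mass and the asymptotically hyperbolic mass admit similar pairs of expressions.

Several proofs that the two expressions agree are available. In the flat case, L.-H.~Huang \cite{huang09,huang12} used density theorems. P.~Miao and L.-F.~Tam \cite{mt} extended the metric to $\RM^n$ and integrated by parts over balls, with one coordinate computation for the mass and another for the center of mass; X.~Chai \cite{chai} carried their method over to the hyperbolic setting. M.~Herzlich \cite[Theorems 2.3 and 3.3]{herzlich}, to whom the hyperbolic formula is due, treated all three invariants by a common method. He glues the metric to the model across an annulus, integrates the Bianchi identity there, proves that the divergence of a conformal Killing field lies in the kernel of the adjoint linearized scalar curvature operator, and concludes with B.~Michel's analysis \cite{michel} of the bulk integral. For the flat mass, G.~Wang and J.~Wu \cite{ww} combined the same gluing with Chern's transgression forms.

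This note gives a shorter route to Herzlich's two theorems. We let the flow of the conformal Killing field act on the classical mass integral and differentiate in two ways. Moving the sphere produces the scalar curvature. Moving the integrand produces the Ricci tensor, together with $n-2$ times the classical integrand of the relevant invariant. Equating the two gives the result. There is no gluing or extension of the metric, no bulk integral, no Bianchi identity and no adjoint operator. Moreover the error term only involves the metric and its first derivatives. The center of mass can therefore be treated in a few lines, with no parity condition on second derivatives.

The underlying identity is not new. Before it is expanded around the model metric, it is the conformal case of a conservation law of J.~Katz, J.~Bi\v{c}\'ak and D.~Lynden-Bell \cite[(2.24), (2.25), (2.43)]{kbl}, which they derived from a Lagrangian for four-dimensional spacetimes and which builds on A.~Komar's superpotential \cite{komar}. Superpotentials have also been used to express energy through the spacetime Riemann tensor \cite{ch-remark,bch,at}. Our contribution is the observation that, on a Riemannian manifold of any dimension, this law compares precisely the two integrands above and so yields all three formulas at once. We prove it from scratch.

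\section{Definitions and standard formulas}

Throughout, $n\geq 3$ and $g=b+h$ is a $C^2$ Riemannian metric. The background metric $b$ is smooth and satisfies $\Ric^b=\lambda(n-1)b$; it will be the Euclidean metric $e$ ($\lambda=0$) or the hyperbolic metric ($\lambda=-1$). The Levi-Civita connections and gradients of $g$ and $b$ are denoted by $\nabla$ and $D$ respectively, and $\dv=-\delta$ is the trace of the covariant derivative. For a function $V$ we set
\begin{align*}
\UM(V,h) &= V\,(\dv_b h-d\tr_b h)+(\tr_b h)\,dV-h(DV,\cdot),\\
G^g &= \Ric^g-\tfrac12\Scal^g g+\tfrac{\lambda}{2}(n-1)(n-2)\,g .
\end{align*}
Note that $G^b=0$. Given a closed hypersurface $S$, with outer unit normals $\nu^b$ and $\nu^g$, and a vector field $X$, the two integrals to be compared are
\[
\mathcal U_S(V)=\int_S \UM(V,h)(\nu^b)\,\dvol^b_S
\qquad\text{and}\qquad
\mathcal G_S(X)=\int_S G^g(X,\nu^g)\,\dvol^g_S .
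\]

\begin{defi}
A manifold $(M,g)$ is \emph{asymptotically flat} of order $\tau>0$ if the complement of a compact set is identified with the exterior of a ball in $\RM^n$ in such a way that $h=g-e$ satisfies $\partial^k h=O(r^{-\tau-k})$ for $k=0,1,2$, where $r=|x|$. It satisfies the \emph{parity conditions} if in addition
\begin{equation}\label{parity}
h^{\mathrm{odd}}=O(r^{-\tau-1}),\qquad \partial\,(h^{\mathrm{odd}})=O(r^{-\tau-2}),
\end{equation}
where $h_{ij}^{\mathrm{odd}}(x)=\frac12\bigl(h_{ij}(x)-h_{ij}(-x)\bigr)$.
\end{defi}

\begin{defi}\label{def-flat}
Let $S_r$ be the coordinate spheres, $\omega_{n-1}$ the volume of the unit sphere, and $X^{(\alpha)}=r^2\partial_\alpha-2x^\alpha x^i\partial_i$ for $1\leq\alpha\leq n$. The \emph{mass}, the \emph{center of mass} (when $m(g)\neq0$) and their \emph{Ricci versions} are
\begin{align*}
m(g)&=\lim_{r\to\infty}\frac{\mathcal U_{S_r}(1)}{2(n-1)\omega_{n-1}}, &
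m_R(g)&=\lim_{r\to\infty}\frac{-\,\mathcal G_{S_r}(r\partial_r)}{(n-1)(n-2)\omega_{n-1}},\\
c^\alpha(g)&=\lim_{r\to\infty}\frac{\mathcal U_{S_r}(x^\alpha)}{2(n-1)\omega_{n-1}m(g)}, &
c^\alpha_R(g)&=\lim_{r\to\infty}\frac{\mathcal G_{S_r}(X^{(\alpha)})}{2(n-1)(n-2)\omega_{n-1}m(g)},
\end{align*}
provided the limits exist.
\end{defi}

The limit $m(g)$ exists when $\tau>\frac{n-2}{2}$ and $\Scal^g$ is integrable \cite{bartnik,ch-mass}. The Regge--Teitelboim conditions of \cite{herzlich} consist of \eqref{parity} and a bound on the odd part of $\Scal^g$, which we shall not need.

Besides the Ricci identity $\nabla_j\nabla_iX^j-\nabla_i\nabla_jX^j=\Ric^g_{ij}X^j$, we use three textbook facts.

\smallskip
\noindent(a) If $F^{ij}$ is skew-symmetric and $C^1$, the vector field $\nabla_jF^{ij}$ has zero $g$-flux through $S$. This is Stokes' theorem on $S$, the flux form being $\pm\, d(*F)$.

\smallskip
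\noindent(b) The tensor $C=\nabla-D$ is given by $C^i_{jk}=\frac12g^{il}(D_jh_{kl}+D_kh_{jl}-D_lh_{jk})$, and
\[
\Ric^g_{jk}-\Ric^b_{jk}=\nabla_iC^i_{jk}-\nabla_jC^i_{ik}+C^i_{jl}C^l_{ik}-C^i_{il}C^l_{jk}.
\]

\smallskip
\noindent(c) The Lie derivative $\Lie_X\nabla$ is the variation of the Levi-Civita connection in the direction $\dot g=\Lie_Xg$, so that by \cite[1.174(a)]{besse}
\[
(\Lie_X\nabla)^i_{jk}=\tfrac12g^{il}(\nabla_j\dot g_{kl}+\nabla_k\dot g_{jl}-\nabla_l\dot g_{jk}).
\]
The same holds for $b$ and $D$.

\smallskip
Finally, $A*B*\cdots$ stands for any tensor whose components in a $b$-orthonormal frame are multilinear in those of $A,B,\dots$, with coefficients that are smooth functions of the matrix $(h_{ij})$, these functions depending only on $n$. For instance, Taylor's formula gives $\tr_gb=n-\tr_bh+h*h$.

\section{The equality for asymptotically flat manifolds}

Everything rests on the following lemma, in which $g$, $b$ and $X$ need only be defined near $S$.

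\begin{lemm}[The flux identity]\label{flux}
Let $X$ be a conformal Killing field of $b$, with $\Lie_Xb=2Vb$. Then
\begin{equation}\label{main}
-2\,\mathcal G_S(X)\ =\ (n-2)\,\mathcal U_S(V)+\int_S b(Q,\nu^b)\,\dvol^b_S ,
\end{equation}
where $Q$ is a vector field of the form
\begin{equation}\label{Q}
Q\ =\ X*Dh*Dh\ +\ DX*h*Dh\ +\ DV*h*h\ +\ \lambda X*h*h .
\end{equation}
\end{lemm}

\begin{proof}
Write $Y\simeq Z$ if $Y-Z$ is the sum of a field of the form \eqref{Q} and a field with zero $g$-flux through $S$. For a tensor $A^i_{jk}$ put $\sigma(A)^i=g^{jk}A^i_{jk}-g^{ij}A^k_{kj}$, and let
\[
W=\sigma(C).
\]
To first order in $h$, this is the classical mass integrand. Applying (a) to $F^{ij}=X^iW^j-W^iX^j$ gives
\begin{equation}\label{cartan}
(\dv_gW)\,X\ \simeq\ \Lie_XW+(\dv_gX)\,W .
\end{equation}
The two sides are the two ways of differentiating the flux of $W$ along $X$. On the left, the $g$-trace of (b) gives
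\[
(\dv_gW)\,X\ \simeq\ \bigl(\Scal^g-\lambda(n-1)\tr_gb\bigr)X .
\]
On the right, the Leibniz rule gives $\Lie_XW=\sigma(\Lie_X\nabla)-\sigma(\Lie_XD)+(\Lie_X\sigma)(C)$, and we take these three terms in turn.

By (c) with $\dot g_{ij}=\nabla_iX_j+\nabla_jX_i$, the Ricci identity, and (a),
\[
\sigma(\Lie_X\nabla)^i=\nabla_j(\nabla^jX^i+\nabla^iX^j)-2\nabla^i\nabla_jX^j
=\nabla_j(\nabla^jX^i-\nabla^iX^j)+2\Ric^g(X)^i ,
\]
so that $\sigma(\Lie_X\nabla)\simeq2\Ric^g(X)$.

By (c) for $b$, we have $(\Lie_XD)^i_{jk}=\delta^i_k\,\partial_jV+\delta^i_j\,\partial_kV-b_{jk}(DV)^i$, so that
\[
-\sigma(\Lie_XD)=(n-2)\nabla V+(\tr_gb)\,DV .
\]

Lastly, $\Lie_Xg=2Vg+k$, where $k=\Lie_Xh-2Vh=X*Dh+DX*h$ because $V=\frac1n\tr DX$. Since $\sigma$ is linear in $g^{-1}$ and $\dv_gX=\frac12\tr_g\Lie_Xg$,
\[
(\Lie_X\sigma)(C)+(\dv_gX)\,W=-2VW+nVW+k*C\ \simeq\ (n-2)VW .
\]

Substituting in \eqref{cartan}, we obtain
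\begin{equation}\label{exact}
-2G^g(X)\simeq(n-2)(VW+\nabla V)+(\tr_gb)\,DV+\lambda(n-1)(\tr_gb-n+2)X .
\end{equation}

It remains to expand in $h$. The $g$-flux of a field $Y$ is the $b$-flux of $\mu Y$, where $\mu=\dvol^g/\dvol^b$. Set $t=\tr_bh$ and identify vectors with $1$-forms by means of $b$. Then
\begin{align*}
\mu&=1+\tfrac t2+h*h, & \nabla V&=DV-h(DV,\cdot)+DV*h*h,\\
\tr_gb&=n-t+h*h, & W&=\dv_bh-dt+h*Dh .
\end{align*}
Up to terms of the form \eqref{Q}, the product of $\mu$ with the right-hand side of \eqref{exact} is therefore
\[
(n-2)\bigl[V(\dv_bh-dt)+t\,DV-h(DV,\cdot)\bigr]+2(n-1)(DV+\lambda X).
\]
The bracket is $\UM(V,h)$. This proves \eqref{main} up to the $b$-flux of $2(n-1)(DV+\lambda X)$. That flux does not depend on $g$, and it is zero because all the other terms vanish when $g=b$.
\end{proof}

The asymptotically flat case now reduces to estimating $Q$.

\begin{theo}\label{thm-flat}
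Let $(M,g)$ be asymptotically flat of order $\tau>\frac{n-2}{2}$. Then
\begin{equation}\label{mass}
\mathcal G_{S_r}(r\partial_r)=-\tfrac{n-2}{2}\,\mathcal U_{S_r}(1)+O(r^{n-2-2\tau}),
\end{equation}
and, if the parity conditions hold,
\begin{equation}\label{center}
\mathcal G_{S_r}(X^{(\alpha)})=(n-2)\,\mathcal U_{S_r}(x^\alpha)+O(r^{n-2-2\tau}).
\end{equation}
In particular, if $\Scal^g$ is integrable, then $m_R(g)=m(g)$. If moreover $m(g)\neq0$ and the parity conditions hold, then for each $\alpha$ the limit $c_R^\alpha(g)$ exists exactly when $c^\alpha(g)$ does, and $c_R^\alpha(g)=c^\alpha(g)$.
\end{theo}

\begin{proof}
We apply Lemma \ref{flux} on $S_r$ with $b=e$ and $\lambda=0$. For $X=r\partial_r$ we have $V=1$, and \eqref{Q} gives $Q=O(r^{-2\tau-1})$. This proves \eqref{mass}.

For $X=X^{(\alpha)}$ we have $V=-2x^\alpha$. The components of $X$, $DX$ and $DV$ are homogeneous polynomials of degrees $2$, $1$ and $0$, so each term of \eqref{Q} is $O(r^{-2\tau})$. By \eqref{parity},
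\[
h(-x)=h(x)+O(r^{-\tau-1}),\qquad (Dh)(-x)=-(Dh)(x)+O(r^{-\tau-2}).
\]
Thus, up to errors that gain a factor $r^{-1}$, the map $x\mapsto-x$ changes the signs of $DX$ and $Dh$ and preserves $X$, $DV$, $h$ and the coefficients in \eqref{Q}. Each term of \eqref{Q} has an even number of factors that change sign, hence $Q(x)-Q(-x)=O(r^{-2\tau-1})$. As $\nu^e$ is odd,
\[
\int_{S_r}Q\cdot\nu^e=\frac12\int_{S_r}\bigl(Q(x)-Q(-x)\bigr)\cdot\nu^e=O(r^{n-2-2\tau}),
\]
which proves \eqref{center}. The last assertions follow by letting $r\to\infty$.
\end{proof}

\begin{rema}
The decay of $\partial^2h$ was not used. The same proof also covers $\tau=\frac{n-2}{2}$ if every $O$ is replaced by $o$, which is the rate considered in \cite{mt}.

Hypotheses on the scalar curvature only serve to make the classical limits exist. For the center of mass, the bound $(\Scal^g)^{\mathrm{odd}}=O(r^{-2\tau-2})$ stated in \cite[Definition 1.3]{herzlich} does not quite ensure this, which explains the wording of our last assertion. Indeed, take $n=3$, $\tau=\frac34$ and $h=(r^{-1}+x^1r^{-3}\log r)\,e$ near infinity. Then \eqref{parity} holds, $\Scal^g=O(r^{-4})$ and $m(g)=\frac12$, but $\mathcal U_{S_r}(x^1)=8\pi\log r+O(1)$.
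\end{rema}

\section{The asymptotically hyperbolic case}

Now let $b=dr^2+\sinh^2r\,g_{\mathbb S^{n-1}}$ be the hyperbolic metric, so that $\lambda=-1$ and
\[
G^g=\Ric^g-\tfrac12\Scal^gg-\tfrac{(n-1)(n-2)}{2}\,g
\]
is the modified Einstein tensor of \cite{herzlich}. Put $V^{(0)}=\cosh r$ and $V^{(\alpha)}=x^\alpha\sinh r$, where $x\in\mathbb S^{n-1}\subset\RM^n$.

\begin{defi}
A manifold $(M,g)$ is \emph{asymptotically hyperbolic} of order $\tau>0$ if the complement of a compact set is identified with the exterior of a ball in $\mathbb H^n$ in such a way that $|h|_b+|Dh|_b+|D^2h|_b=O(e^{-\tau r})$. When $\tau>\frac n2$ and $\Scal^g+n(n-1)\in L^1(e^r\dvol^b)$, its \emph{mass} is the linear form
\[
\mathbf M(g)[V]=\lim_{r\to\infty}\frac{\mathcal U_{S_r}(V)}{2(n-1)\omega_{n-1}}
\]
on the span of $V^{(0)},\dots,V^{(n)}$.
\end{defi}

These limits exist by \cite{ch-h}; see also \cite{wang}. The decay condition is equivalent to the one written in \cite{herzlich} in terms of the standard orthonormal frames, since these have bounded connection coefficients.

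To describe the conformal Killing fields, we use the ball model $b=\rho^{-2}e$, where
\[
y=\tanh(r/2)\,x,\qquad \rho=\tfrac12(1-|y|^2)=(1+\cosh r)^{-1}.
\]
A conformal Killing field $X$ of $b$ is one of $e$, so its components are polynomials in $y$. It satisfies $\Lie_Xb=2Vb$ with
\begin{equation}\label{V}
V=-\tfrac1n\,\delta^bX=\tfrac1n\dv_eX+\rho^{-1}\,X\cdot y .
\end{equation}
The dilation $X^{(0)}=y^i\partial_i$ gives $V=V^{(0)}$. The inverted translation $2y^\alpha y^i\partial_i-|y|^2\partial_\alpha$ and the translation $\partial_\alpha$ both give $V=y^\alpha/\rho=V^{(\alpha)}$. In this section $X^{(\alpha)}$ denotes either of them.

\begin{theo}
Let $(M,g)$ be asymptotically hyperbolic of order $\tau>\frac n2$. For every conformal Killing field $X$ of $b$, with $V$ as in \eqref{V},
\[
\mathcal G_{S_r}(X)=-\tfrac{n-2}{2}\,\mathcal U_{S_r}(V)+O(e^{(n-2\tau)r}).
\]
In particular, if $\Scal^g+n(n-1)\in L^1(e^r\dvol^b)$, then for $0\leq i\leq n$,
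\[
\mathbf M(g)\bigl[V^{(i)}\bigr]=-\frac1n\,\mathbf M(g)\bigl[\delta^bX^{(i)}\bigr]
=-\frac{1}{(n-1)(n-2)\omega_{n-1}}\,\lim_{r\to\infty}\mathcal G_{S_r}(X^{(i)}).
\]
\end{theo}

\begin{proof}
The components of $X$ and their derivatives are bounded on the ball, and the Christoffel symbols of $b$ are $O(\rho^{-1})$. Together with \eqref{V}, this shows that
\[
|X|_b=\rho^{-1}|X|_e,\qquad |DX|_b=|DX|_e,\qquad |DV|_b=\rho\,|dV|_e
\]
are all $O(\rho^{-1})=O(e^r)$. By \eqref{Q}, $|Q|_b=O(e^{(1-2\tau)r})$. Since $S_r$ has area $O(e^{(n-1)r})$, Lemma \ref{flux} gives the result.
\end{proof}

Here too the decay of $D^2h$ was not used. It gives $|G^g|_b=O(e^{-\tau r})$, so that the normal and the area element in $\mathcal G_{S_r}(X)$ may equally be taken with respect to $b$, at the cost of another $O(e^{(n-2\tau)r})$.

\end{document}
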